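# The Steklov spectrum of curvilinear polygons by bracketing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Galkowski, Malagutti and Wang proved that the Steklov eigenvalues of a curvilinear polygon are approximated, with an essentially optimal remainder, by the eigenvalues of a Dirac operator on its boundary. We give a short variational proof of their theorem in full generality, including the labelling of the eigenvalues. The proof uses no microlocal analysis, and it removes the $\epsilon$-loss from all exponents but one.

## 1. Introduction

Let $\mathcal P\subset\mathbb R^2$ be a bounded Lipschitz domain and let $M\ge0$. We write $\sigma_0\le\sigma_1\le\cdots$ for the eigenvalues, with multiplicity, of
$$(-\Delta+M^2)u=0\ \text{ in }\mathcal P,\qquad \partial_\nu u=\sigma u\ \text{ on }\partial\mathcal P .$$

**Definition 1.1.** $\mathcal P$ is a *curvilinear polygon* if each boundary component is a cycle of finitely many smooth closed arcs. We parametrize $\partial\mathcal P$ by arclength $\gamma$, with $\mathcal P$ on the left. The vertices are $x_1,\dots,x_J$, with interior angles $\alpha_j\in(0,2\pi)$, and $\alpha_+=\max\alpha_j$. The vertex following $x_j$ on its component is denoted $x_{j+1}$, and $L_j$ is the length of the side between them. The *$n$-jet at $x_j$* consists of the one-sided derivatives of $\gamma$ at $x_j$ of orders $1,\dots,n$.

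**Definition 1.2.** Put $Z=\operatorname{diag}(1,-1)$. Let $\Sigma_j(\lambda)$, $\lambda\in\mathbb R$, be unitary $2\times2$ matrices with
$$\Sigma_j(-\lambda)=-Z\,\overline{\Sigma_j(\lambda)}\,Z. \tag{1.1}$$
Consider the equations $\mp iu_\pm'=\lambda u_\pm$ on the sides, with matching conditions
$$\Sigma_j(\lambda)\begin{pmatrix}u_+(x_j-0)\\u_-(x_j+0)\end{pmatrix}=\begin{pmatrix}u_-(x_j-0)\\u_+(x_j+0)\end{pmatrix}.$$
Suppose that the real $\lambda$ admitting nonzero solutions can be listed, with multiplicity, as $\cdots\le\lambda_{-1}\le\lambda_0\le\lambda_1\le\cdots$ with $\lambda_n=-\lambda_{-n-1}$. We then call this problem a *Steklov Dirac operator* $\mathscr D$. The *basic* operator $\mathscr D^0$ has $\Sigma_j=\Sigma_{\alpha_j}$, where
$$\Sigma_\alpha=\begin{pmatrix}-i\cos\frac{\pi^2}{2\alpha}&\sin\frac{\pi^2}{2\alpha}\\ \sin\frac{\pi^2}{2\alpha}&-i\cos\frac{\pi^2}{2\alpha}\end{pmatrix}.$$

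**Theorem 1.3.** *Let $\mathcal P$ be a curvilinear polygon and $M_0\ge0$. For each integer $k\ge0$ there is a Steklov Dirac operator $\mathscr D^k$, whose matrices $\Sigma_j^k(\lambda)$ depend only on the $(k+1)$-jet at $x_j$, with the following property. For every $\epsilon>0$ there is $C>0$ such that, for all $n\ge0$ and $M\in[0,M_0]$,*
$$|\sigma_n-\lambda_n(\mathscr D^0)|\le C\langle\sigma_n\rangle^{-1}, \tag{1.2}$$
$$\Big|\sigma_n-\sqrt{\lambda_n(\mathscr D^k)^2+M^2}\Big|\le C\Big(\langle\sigma_n\rangle^{-\frac{2\pi}{\alpha_+}+\epsilon}+\langle\sigma_n\rangle^{-1-k}+M^2\langle\sigma_n\rangle^{-2}\Big). \tag{1.3}$$
*Moreover:*

*(i) If the one-sided derivatives of $\gamma$ at $x_j$ of orders $2,\dots,k+1$ vanish, then $\Sigma_j^k=\Sigma_{\alpha_j}$.*

*(ii) For $0\le k<k'\le\lceil 2\pi/\alpha_+\rceil-1$,*
$$\|\Sigma_j^k(\lambda)-\Sigma_j^{k'}(\lambda)\|\le C\langle\lambda\rangle^{-1-k},\qquad \|\partial_\lambda(\Sigma_j^k-\Sigma_j^{k'})(\lambda)\|\le C\langle\lambda\rangle^{-(3+k)/2}.$$

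This implies [GMW, Theorem 1.3], in which every exponent carries a loss of $\epsilon$ and the last exponent is $-(1+k)/2+\epsilon$. As in [GMW, §10.1], the matrices are set equal to $\Sigma_{\alpha_j}$ below a cutoff frequency $\lambda_*$. This can be any number large enough in terms of the jets and the shortest side, and dependence on the jet alone is understood up to this choice.

**Earlier work on the Steklov spectrum of curvilinear polygons.** For $M=0$ and angles below $\pi$, Levitin, Parnovski, Polterovich and Sher [LPPS] proved (1.2) with a small power of $\sigma_n^{-1}$ on the right. They built quasimodes from Peters' sloping beach solutions [Pe]. The general theorem is due to Galkowski, Malagutti and Wang [GMW]. Their proof develops a second microlocal calculus and a limiting absorption principle for the Dirichlet-to-Neumann map, and then solves a Grushin problem. Galkowski and Wang [GW] showed that, in general, no local construction can improve the exponent $2\pi/\alpha_+$.

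We use no result from these papers, but several ideas are borrowed.

- The projection onto $e^{-y}$ and inequality (3.1) go back to John's uniqueness theorem for water waves [Jo].
- Transverse projection combined with bracketing is a standard tool for Robin Laplacians; see [PP, KOP].
- Vertex scattering matrices describe thin graph-like domains in [Gr], and (4.1) is the counting formula of Kottos and Smilansky [KS].
- The Mellin transform was applied to the sloping beach by Ehrenmark; see [Eh] and the references there.
- From [GMW] we take the exclusion of bound states by scaling, the role of the Hardy constant $\pi/\alpha$, the interpolation behind (ii), and the idea of fixing labels by deforming angles to $\pi$.

### 1.1. Sketch of the proof and plan of the paper

The number $N(\sigma)=\#\{n:\sigma_n<\sigma\}$ is the negative index of the form
$$\int_{\mathcal P}\big(|\nabla u|^2+M^2|u|^2\big)-\sigma\int_{\partial\mathcal P}|u|^2 .$$
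We estimate this index directly, without studying eigenfunctions of $\mathcal P$.

Section 2 flattens the boundary, corners included. After dilation by $\sigma$, a function splits as a surface wave $a(x)\sqrt2e^{-y}$ plus a remainder $w$. Away from the corners, the form is $\int(|a'|^2-|a|^2)$ plus a *coercive* form in $w$. Each corner is therefore an exponentially localized perturbation of an ordinary differential operator, and its scattering theory is elementary (Section 3).

Section 4 computes exactly the index of a one-dimensional form with such perturbations. Section 5 brackets our form between two of these by cutting off $w$. The cost is the energy of $w$ far from the corners, of order $\sigma^{-2\pi/\alpha_++\epsilon}$. Appendix A computes $\Sigma_\alpha$.

We write $\mathfrak q(u)=\mathfrak q(u,u)$ for a Hermitian form, and $\operatorname{ind}\mathfrak q$ for the largest dimension of a subspace on which it is negative definite. We fix a smooth $\psi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$.

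## 2. Flat coordinates near the boundary

The aim of this section is to identify a neighborhood of $\partial\mathcal P$ with a flat cylinder. The corners will be visible only in the coefficient of the Dirichlet integral, inside a cone over each vertex.

Write $z=x+iy=\rho e^{i\theta}$ in $\mathbb H=\{y>0\}$. A bi-Lipschitz map $\Phi$ pulls the Dirichlet integral back to $\int A\nabla u\cdot\overline{\nabla u}$, where
$$A=A[\Phi]=|\det D\Phi|\,(D\Phi^TD\Phi)^{-1}.$$
This matrix is $I$ wherever $\Phi$ is conformal.

### 2.1. Model corners

Fix a vertex of angle $\alpha$. Normalize so that it is $x=0$, with $\gamma(0)=0$, $\gamma'(0+)=1$ and $\gamma'(0-)=e^{i(\alpha-\pi)}$. Put
$$\theta_0=\tfrac14\min(\alpha,\pi),\qquad 2\kappa=\tan(\theta_0/2),\qquad K=\{y\ge2\kappa|x|\}.$$

For $\beta$ between $\alpha$ and $\pi$, let $P_\beta(\rho e^{i\theta})=\rho e^{ip(\theta)}$. Here $p:[0,\pi]\to[0,\beta]$ is the homeomorphism with slope $1$ within $\theta_0$ of each endpoint and constant slope in between. Thus $P_\beta$ maps $\mathbb H$ onto the wedge of angle $\beta$. The matrix $A_\beta=A[P_\beta]$ is homogeneous of degree $0$, equals $I$ off $K$, and depends continuously on $\beta$ in $L^\infty$. Also $A_\pi=I$.

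Given functions $E_\pm$ on $\{\pm x>0\}$, set
$$\Phi=P_\alpha+\psi(2\theta/\theta_0)\big(E_+-\gamma'(0+)z\big)+\psi\big(2(\pi-\theta)/\theta_0\big)\big(E_--\gamma'(0-)z\big). \tag{2.1}$$
Then $\Phi=E_\pm$ off $K$. Let $A^k$ be $A[\Phi]$ when $E_\pm$ are the one-sided Taylor polynomials of $\gamma$ of degree $k+1$, evaluated at $z$.

The matrix $A^k$ is defined for small $\rho$, depends only on the $(k+1)$-jet, and equals $I$ off $K$. It is a smooth function of $\rho\ge0$ with values in $L^\infty_\theta$, equal to $A_\alpha$ at $\rho=0$. Also $A^k-A^{k'}=O(\rho^{k+1})$ for $k<k'$, and $A^k=A_\alpha$ under the hypothesis of Theorem 1.3(i).

For large $\lambda$, define on all of $\mathbb H$
$$A^k_\lambda(z)=A_\alpha(z)+\psi\big(\rho\lambda^{-1}\log\lambda\big)\big(A^k(z/\lambda)-A_\alpha(z)\big).$$
Then
$$\|A^k_\lambda-A_\alpha\|_\infty\le C/\log\lambda,\qquad \|(\lambda\partial_\lambda)^nA_\lambda^k\|_\infty\le C\quad(n=1,2). \tag{2.2}$$

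### 2.2. The collar

**Lemma 2.1.** *For some $\delta>0$ there is a bi-Lipschitz map $\Phi$ from $\partial\mathcal P\times[0,\delta]$ onto a neighborhood of $\partial\mathcal P$ in $\overline{\mathcal P}$, with $\Phi(x,0)=\gamma(x)$, such that $A=A[\Phi]$ and $V=|\det D\Phi|$ satisfy:*

*(a) $A=I+O(y^{2k+4})$ and $V=1+O(y)$ outside the cones $K$ at the vertices;*

*(b) $A=A^k+O(\rho^{k+1})$ near each vertex.*

*Proof.* Over each side put
$$E(x+iy)=\sum_{n\le 2k+4}\gamma^{(n)}(x)\frac{(iy)^n}{n!}.$$
Then $\bar\partial E=O(y^{2k+4})$ and $|\partial E|=1+O(y)$. Define $\Phi$ by (2.1) near the vertices, with $E_\pm=E$, and by $\Phi=E$ elsewhere. This gives (a).

Near a vertex, $E$ differs from the Taylor polynomial of degree $k+1$ by $O(\rho^{k+2})$, and their gradients differ by $O(\rho^{k+1})$. This gives (b).

The map $\Phi\circ P_\alpha^{-1}$ has derivative $I+O(\rho)$ on a wedge of angle less than $2\pi$, so it is bi-Lipschitz near the tip. Thus near each boundary point $\Phi$ is a bi-Lipschitz chart for $\overline{\mathcal P}$. Since $\Phi$ is injective on $\partial\mathcal P\times\{0\}$, it is injective on a thin collar. ∎

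## 3. Scattering at a corner

In this section we construct the matrices $\Sigma_j^k$ and estimate how they respond to perturbations. We work at one vertex and put $\mu=\pi/\alpha$.

**Outline.** We first split off the surface wave. The scattering problem then becomes a one-dimensional Lippmann–Schwinger equation, which the Fredholm alternative solves. Finally we show that the remainder decays almost like $\rho^{-\mu}$.

### 3.1. The surface wave and the remainder

Let $\phi(y)=\sqrt2e^{-y}$. Let $\mathcal W$ consist of the functions $w$ on $\mathbb H$ with $\nabla w\in L^2$ and $\int_0^\infty w\phi\,dy=0$ for almost every $x$. Integration by parts gives $w(x,0)=-\int_0^\infty w_ye^{-y}dy$. By the Cauchy–Schwarz and Hardy inequalities,
$$|w(x,0)|^2\le\tfrac23\int_0^\infty|w_y|^2e^{-y/2}\,dy,\qquad \int_{\mathbb H}\frac{|w|^2}{(1+y)^2}\le C\|\nabla w\|^2. \tag{3.1}$$
Hence $\mathcal W$ is a Hilbert space with norm $\|\nabla w\|$.

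Let $\mathcal X_0=\{u:\nabla u\in L^2,\ u(\cdot,0)\in L^2\}$. Each $u\in\mathcal X_0$ is uniquely $a(x)\phi(y)+w$, with $a=\int_0^\infty u\phi\,dy\in H^1(\mathbb R)$ and $w\in\mathcal W$. For a bounded real symmetric $A$ equal to $I$ off $K$, put
$$\mathfrak q_A(u)=\int_{\mathbb H}A\nabla u\cdot\overline{\nabla u}-\int_{\mathbb R}|u(x,0)|^2dx .$$
Since $\phi''=\phi$ and $\phi'(0)=-\phi(0)$, we have $\mathfrak q_I(a\phi,w)=0$. Therefore
$$\mathfrak q_A(u)=\int(|a'|^2-|a|^2)\,dx+\mathfrak b_A(u),\qquad \mathfrak b_A(u):=\mathfrak q_I(w)+\int_K(A-I)\nabla u\cdot\overline{\nabla u}. \tag{3.2}$$

Let $\mathcal X\supset\mathcal X_0$ be the space of $u=a\phi+w$, $w\in\mathcal W$, with
$$\|u\|^2_{\mathcal X}=\int e^{-2\kappa|x|}(|a|^2+|a'|^2)\,dx+\|\nabla w\|^2<\infty .$$
On $K$ we have $2\kappa|x|\le y$, so $\rho\le Cy$ there and
$$\int_Ke^{y/2}\big(|a\phi|^2+|\nabla(a\phi)|^2\big)\le C\|a\phi\|_{\mathcal X}^2. \tag{3.3}$$
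In particular $\mathfrak b_A$ is bounded on $\mathcal X$. Norms of forms will always refer to $\mathcal X$.

A form has *range $R$* if it depends on $a$ only through $a|_{[-R,R]}$. Define
$$\mathfrak c_{A,Y}(a,w)=\operatorname{Re}\int_{K\cap\{y<Y\}}(A-I)\nabla(a\phi)\cdot\overline{\nabla(a\phi+2w)},\qquad \mathfrak b_{A,Y}=\mathfrak q_A(w)+\mathfrak c_{A,Y}(a,w).$$
The form $\mathfrak b_{A,Y}$ has range $Y/2\kappa$, and (3.3) gives
$$\|\mathfrak b_{A,Y}-\mathfrak b_A\|\le Ce^{-Y/4}. \tag{3.4}$$

### 3.2. The scattering matrix

Let $\mathfrak b$ be a bounded Hermitian form on $\mathcal X$ and let $\omega>0$. We call $U=a\phi+w\in\mathcal X$ a *solution for $(\mathfrak b,\omega)$* if
$$\int(a'\bar b'-\omega^2a\bar b)\,dx+\mathfrak b(U,b\phi+v)=0$$
for all $v\in\mathcal W$ and all compactly supported $b\in H^1$.

Write $\mathfrak b(u,b\phi+v)=\langle B_1u,b\rangle+\langle B_2u,v\rangle_{\mathcal W}$, where $B_1u\in e^{-\kappa|x|}H^{-1}$ and $B_2u\in\mathcal W$. Convolution with $\frac i{2\omega}e^{i\omega|x|}$ defines a bounded map $G_\omega:e^{-\kappa|x|}H^{-1}\to e^{\kappa|x|}H^1$, smooth in $\omega$. It is a right inverse of $-\partial_x^2-\omega^2$. So $U$ is a solution exactly when, for some $c\in\mathbb C^2$,
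$$F(\mathfrak b,\omega)U:=(a+G_\omega B_1U)\phi+B_2U=(c_1e^{i\omega x}+c_2e^{-i\omega x})\phi. \tag{3.5}$$

Modulo $H^1$ functions, $a$ then equals $c_1e^{i\omega x}+d_1e^{-i\omega x}$ on $x<0$ and $c_2e^{-i\omega x}+d_2e^{i\omega x}$ on $x>0$, where
$$d_1=c_2-\tfrac i{2\omega}\mathfrak b(U,e^{-i\omega x}\phi),\qquad d_2=c_1-\tfrac i{2\omega}\mathfrak b(U,e^{i\omega x}\phi). \tag{3.6}$$
We call $c$ the *incoming* and $d$ the *outgoing* amplitudes.

Let $\tilde U$ be a solution for $(\tilde{\mathfrak b},\omega)$. Test each equation against the other solution, with its $a$-component cut off at large $|x|$, and subtract. Evaluating the Wronskian at $\pm\infty$ gives Green's identity
$$(\tilde{\mathfrak b}-\mathfrak b)(\tilde U,U)=2i\omega\big(\langle\tilde d,d\rangle-\langle\tilde c,c\rangle\big). \tag{3.7}$$

We call $(\mathfrak b,\omega)$ *admissible* if $|\omega-1|<\delta_0$ and $\|\mathfrak b-\mathfrak b_{A_\beta}\|<\delta_0$ for some $\beta$ between $\alpha$ and $\pi$.

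**Lemma 3.1.** *For small $\delta_0$ there are $c_0,C,R_0>0$ such that every admissible pair satisfies the following.*

*(a) For $u=a\phi+w\in\mathcal X_0$,*
$$\int(|a'|^2+C|a|^2)+\mathfrak b(u)+C\int_{|x|<R_0}|w(x,0)|^2\ge c_0\big(\|a\|_{H^1}^2+\|\nabla w\|^2\big).$$

*(b) $F(\mathfrak b,\omega)$ is invertible on $\mathcal X$, and its inverse has norm at most $C$.*

*Proof.* Both statements are stable under small perturbations, and $\beta$ ranges over a compact interval. So we may take $\mathfrak b=\mathfrak b_{A_\beta}$ and $\omega=1$.

1\. We prove (a). Since $u(x,0)=\sqrt2a+w(x,0)$ and $w_y=u_y+a\phi$, (3.1) gives
$$|u(x,0)|^2\le\tfrac34\int_0^\infty|u_y|^2e^{-y/2}dy+C|a|^2 .$$
If $|x|\ge R_0$ and $R_0$ is large, then $A_\beta\ge e^{-y/2}I$ for all $y$, because either $A_\beta=I$ or $y\ge2\kappa R_0$. Hence
$$\mathfrak q_{A_\beta}(u)\ge\tfrac14\int A_\beta\nabla u\cdot\overline{\nabla u}-C\|a\|_{L^2}^2-2\int_{|x|<R_0}|w(x,0)|^2 .$$
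Now use (3.2) and the equivalence of $\|\nabla u\|+\|a\|_{L^2}$ with $\|a\|_{H^1}+\|\nabla w\|$.

2\. We show that $F$ is Fredholm of index $0$. Define $F^\sharp$ like $F$, but add the trace term of (a) to $\mathfrak b$ and replace $G_1$ by $(C-\partial_x^2)^{-1}$. The trace term is compact. The difference of the two convolution kernels lies in $W^{3,\infty}$, so it maps $e^{-\kappa|x|}H^{-1}$ into $W^{2,\infty}$, which embeds compactly in $e^{\kappa|x|}H^1$. Thus $F-F^\sharp$ is compact.

On $\mathcal X_0$, the operator $F^\sharp$ represents the coercive form in (a), so it is invertible there. Since $F^\sharp-I$ maps $\mathcal X$ into $\mathcal X_0$, the operator $F^\sharp$ is also invertible on $\mathcal X$.

3\. We show that $F$ is injective. If $FU=0$ then $c=0$, and (3.7) gives $d=0$. So $U\in\mathcal X_0$ and $\mathfrak q_{A_\beta}(U,\cdot)=0$ on $\mathcal X_0$. By homogeneity, $U_t(z)=U(tz)$ satisfies the same equation with the boundary term multiplied by $t$. Testing the two equations against each other gives $(t-1)\int_{\mathbb R}U_t\overline U\,dx=0$. Letting $t\to1$ shows that $U(\cdot,0)=0$. Then $\mathfrak q_{A_\beta}(U)=0$ forces $U=0$. ∎

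For an admissible pair, (3.5) therefore has a unique solution $U_c$ for each $c$, and $\|U_c\|_{\mathcal X}\le C|c|$. We define the *scattering matrix* by $S(\mathfrak b,\omega)c=d$. It is unitary by (3.7). By (3.5) and (3.6) it is smooth in $(\mathfrak b,\omega)$, with uniformly bounded derivatives.

Lemma A.1 shows that $S(\mathfrak b_{A_\beta},1)=\Sigma_\beta$, which has determinant $-1$. We shrink $\delta_0$ so that $|\det S+1|<\frac12$ for all admissible pairs.

**Lemma 3.2.** *Let $(\mathfrak b,\omega)$ and $(\mathfrak b+\mathfrak p,\omega)$ be admissible. Suppose $|\mathfrak p(u,v)|^2\le\mathfrak e(u)\mathfrak e(v)$, where $\mathfrak e$ is a nonnegative form with $\|\mathfrak e\|\le C$. Then, with $U_c$ the solutions for $(\mathfrak b,\omega)$,*
$$\|S(\mathfrak b+\mathfrak p,\omega)-S(\mathfrak b,\omega)\|\le C\max_{|c|=1}\mathfrak e(U_c).$$

*Proof.* Mark the objects attached to $\mathfrak b+\mathfrak p$ with a tilde. Since $\tilde F(\tilde U_c-U_c)=(F-\tilde F)U_c$, we have $\|\tilde U_c-U_c\|_{\mathcal X}^2\le C\mathfrak e(U_c)$. Hence $\mathfrak e(\tilde U_c)\le C\mathfrak e(U_c)$. By (3.7),
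$$2i\omega\langle(S^*\tilde S-I)c',c\rangle=\mathfrak p(\tilde U_{c'},U_c),$$
and the claim follows. ∎

### 3.3. Decay of the remainder

**Lemma 3.3.** *Let $0<m<\mu$, and let $\|A-A_\alpha\|_\infty$ be small enough in terms of $m$. If $U_c=a\phi+w$ is the solution for $(\mathfrak b_A,1)$ and $|c|=1$, then*
$$\int_{\mathbb H}\langle\rho\rangle^{2m}\big(|\nabla w|^2+\langle\rho\rangle^{-2}|w|^2\big)\le C .$$

*Proof.* Let $f(\rho)=\min\{\max(1,\delta\rho),T\}^m$, with $\delta<\theta_0/2$ to be fixed. Then $f\le\langle\rho\rangle^m$ and $0\le f'\le mf/\rho$, and $f'=0$ for $\rho<1/\delta$. Constants below are independent of $T$, and only $C_\delta$ depends on $\delta$.

1\. Write $f^2w=b\phi+v$ with $v\in\mathcal W$. From $\mathfrak b_A(U_c,v)=0$ and $\mathfrak q_I(w,b\phi)=0$ we get
$$\mathfrak q_A(w,f^2w)=\int_K(A-I)\big(\nabla w\cdot\overline{\nabla(b\phi)}-\nabla(a\phi)\cdot\overline{\nabla v}\big).$$
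By (3.1), both $\|b\phi\|_{\mathcal X}$ and $\|\langle\rho\rangle^{-2m}\nabla(f^2w)\|$ are at most $C$. So (3.3) gives $|\mathfrak q_A(w,f^2w)|\le C$.

2\. Transfer $w$ to the wedge by $P_\alpha$, and use polar coordinates $(\rho,t)$ there, $0<t<\alpha$. Let $\Omega_0$ be the two sectors of opening $\delta$ along the sides, and let $\Omega_1$ be the rest. Put $X_i=\|f\nabla w\|_{L^2(\Omega_i)}$ and $X^2=X_0^2+X_1^2$. The weight $f$ is nondecreasing, and $f^2e^{-y/2}\le C_\delta$ on $\Omega_1$. So (3.1) gives
$$\int_{\mathbb R}f^2|w(x,0)|^2dx\le\tfrac23X_0^2+C_\delta. \tag{3.8}$$

Let $\bar w(\rho)$ be the supremum of $|w|$ over the two arcs of radius $\rho$ in $\Omega_0$. Integrating $w_t$ from the sides and using (3.8), we obtain
$$\int_{1/\delta}^\infty f^2\bar w^2\,\frac{d\rho}\rho\le C\delta X^2+C_\delta .$$
On each arc in $\Omega_1$, subtract from $w$ the linear interpolant of its end values and apply Wirtinger's inequality. With norms taken over $\rho>1/\delta$, this yields
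$$\|fw/\rho\|_{\Omega_0}\le C\sqrt\delta X+C_\delta,\qquad \|fw/\rho\|_{\Omega_1}\le\mu^{-1}\|fw_t/\rho\|_{\Omega_1}+C\sqrt\delta X+C_\delta. \tag{3.9}$$
Consequently
$$2\int ff'|w||w_\rho|\le\frac m\mu X_1^2+C\sqrt\delta X^2+C_\delta X .$$

3\. Expand $\operatorname{Re}\mathfrak q_A(w,f^2w)$ and insert these bounds:
$$X^2\le\tfrac23X_0^2+\frac m\mu X_1^2+C\big(\sqrt\delta+\|A-A_\alpha\|_\infty\big)X^2+C_\delta(1+X).$$
For small $\delta$ and $\|A-A_\alpha\|_\infty$ this bounds $X$. Let $T\to\infty$, and use (3.9) and (3.1) for the term in $|w|^2$. ∎

### 3.4. The matching matrices

For large $\lambda$ put $S^k(\lambda)=S(\mathfrak b_{A^k_\lambda},1)$. This matrix depends only on the $(k+1)$-jet. By (2.2),
$$\|S^k(\lambda)-\Sigma_\alpha\|\le C/\log\lambda,\qquad \|(\lambda\partial_\lambda)^nS^k\|\le C\quad(n=1,2). \tag{3.10}$$
For $\lambda\ge0$ define
$$\Sigma^k(\lambda)=\Sigma_\alpha\exp\Big(\big(1-\psi(\lambda/\lambda_*)\big)\log\big(\Sigma_\alpha^*S^k(\lambda)\big)\Big),$$
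and extend to $\lambda<0$ by (1.1). The extension is smooth because the constant matrix $\Sigma_\alpha$ satisfies (1.1).

We have $\Sigma^k=S^k$ for $\lambda\ge2\lambda_*$, and $\|\partial_\lambda\Sigma^k\|\le C/\max(|\lambda|,\lambda_*)$ with $C$ independent of $\lambda_*$. We fix $\lambda_*$ so large that, at every vertex,
$$\|\partial_\lambda\Sigma^k\|<L:=\min_jL_j,\qquad|\det\Sigma^k+1|<\tfrac12. \tag{3.11}$$

*Proof of Theorem 1.3(i) and (ii).* Under the hypothesis of (i) we have $A^k_\lambda=A_\alpha$, so $\Sigma^k=\Sigma_\alpha$.

For (ii) it suffices to consider large $\lambda>0$. The assumption gives $k+1<2\mu$. Apply Lemma 3.2 with
$$\mathfrak p=\mathfrak b_{A_\lambda^{k'}}-\mathfrak b_{A_\lambda^k},\qquad \mathfrak e(u)=C\int_K\min(1,\rho/\lambda)^{k+1}|\nabla u|^2 .$$
By (3.3) and Lemma 3.3 with $2m=k+1$, we have $\mathfrak e(U_c)\le C\lambda^{-1-k}$. This is the first estimate. The second follows from it and (3.10), by Taylor's formula in $\log\lambda$ with step $\lambda^{-(1+k)/2}$. ∎

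## 4. Counting on the boundary

We now show that a single explicit function counts both the Dirac eigenvalues and the negative directions of a one-dimensional form with admissible vertices.

**Outline.** Both counts jump when an eigenvalue of a unitary matrix passes through $1$. This determines each of them up to a constant. The constant is fixed by symmetry for the Dirac operator, and by a deformation to flat vertices for the form.

### 4.1. The counting function

Let $T(\lambda)$ be the unitary map on $\mathbb C^{2J}$ that sends outgoing to incoming amplitudes along the sides:
$$c_{j+1,1}=e^{i\lambda L_j}d_{j,2},\qquad c_{j,2}=e^{i\lambda L_j}d_{j+1,1}.$$
Let $S=\bigoplus S_j$ be unitary with $|\det S_j+1|<1$. Let $e^{i\vartheta_1},\dots,e^{i\vartheta_{2J}}$ be the eigenvalues of $W=T(\lambda)S$, with $\vartheta_l\in(0,2\pi]$. Define
$$\nu(\lambda,S)=\frac{\lambda|\partial\mathcal P|}\pi+\frac1{2\pi}\sum_{j}\operatorname{Arg}(-\det S_j)+\sum_{l}\Big(\frac12-\frac{\vartheta_l}{2\pi}\Big). \tag{4.1}$$
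Since $\det W=e^{2i\lambda|\partial\mathcal P|}\prod(-\det S_j)$, this is an integer. It is locally constant where $W-I$ is invertible.

**Lemma 4.1.** *Along a $C^1$ path $(\lambda(s),S(s))$ with $L\dot\lambda>\|\dot S\|$, the function $\nu$ is a left-continuous nondecreasing step function. Its jump at $s$ is $\dim\ker(W(s)-I)$.*

*Proof.* We have $-iW^{-1}\dot W\ge L\dot\lambda-\|\dot S\|>0$. By first-order perturbation theory, every eigenvalue at $1$ moves counterclockwise with positive speed. Its $\vartheta_l$ then drops from $2\pi$ to $0+$, which raises $\nu$ by one. ∎

In particular, suppose that $S$ and $S'$ are close and their blocks satisfy $|\det+1|<\frac12$. Joining them by a short path gives
$$\nu(\lambda,S)\le\nu(\lambda',S')\quad\text{if}\quad\lambda'-\lambda>C\|S'-S\|. \tag{4.2}$$

**Lemma 4.2.** *Smooth unitary matrices $\Sigma_j(\lambda)$ satisfying (1.1) and (3.11) define a Steklov Dirac operator. With $\Sigma=\bigoplus\Sigma_j$, we have for $\lambda>0$*
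$$\#\{n\ge0:\lambda_n<\lambda\}=\nu(\lambda,\Sigma(\lambda)).$$

*Proof.* Solutions in Definition 1.2 correspond to vectors in the kernel of $T(\lambda)\Sigma(\lambda)-I$. By Lemma 4.1, the admitted values of $\lambda$ are the jumps of $\nu(\lambda,\Sigma(\lambda))$, with multiplicity.

The matrix $T$ anticommutes with $\bigoplus Z$, so by (1.1) the matrix $W(-\lambda)$ is similar to $\overline{W(\lambda)}$. Also $\det\Sigma_j(-\lambda)=\overline{\det\Sigma_j(\lambda)}$. Hence $\nu(\lambda,\Sigma(\lambda))$ is odd away from its jumps. The jumps are therefore symmetric, and the jump at $0$ is even. For $\lambda>0$ off the jumps, the interval $(-\lambda,\lambda)$ contains $2\nu(\lambda,\Sigma(\lambda))$ of them. Left-continuity gives the formula for all $\lambda>0$. ∎

### 4.2. Forms on the boundary graph

Let $(\mathfrak b_j,\omega)$ be admissible at $x_j$ and of range $R$, and let $tL>3R$. On $H^1(t\partial\mathcal P)\oplus\mathcal W^J$ define
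$$\mathfrak G_t(a,w_1,\dots,w_J)=\int_{t\partial\mathcal P}(|a'|^2-\omega^2|a|^2)+\sum_j\mathfrak b_j(a\phi+w_j).$$
Here $t\partial\mathcal P$ is the dilated boundary, and in the $j$-th term arclength is measured from the $j$-th vertex.

**Lemma 4.3.** *If $R$ is large enough, then $\operatorname{ind}\mathfrak G_t=\nu(\omega t,S)$, where $S=\bigoplus S(\mathfrak b_j,\omega)$.*

*Proof.* 1\. By Lemma 3.1(a) and a partition of unity, $\mathfrak G_t$ is coercive modulo a compact form. So its index is finite. Under norm-continuous deformations, the index is lower semicontinuous and the index plus the nullity is upper semicontinuous.

Call an arc *free* if it lies at distance more than $R$ from the vertices. On each free arc, a null vector is a combination of $e^{\pm i\omega x}$. Near each vertex it is the restriction of a solution $U_c$. Thus null vectors correspond bijectively to elements of $\ker(T(\omega t)S-I)$. In particular, no nonzero null vector has $a=0$ on all the free arcs.

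2\. We vary $t$. Rescale each maximal free arc, of length $\ell=tL_j-2R$, to length $1$. It then contributes $\int_0^1(\ell^{-1}|a'|^2-\omega^2\ell|a|^2)$, and $\mathfrak G_t$ acts on a fixed space. The form is nonincreasing in $t$, and strictly decreasing on nonzero null vectors.

So the index is left-continuous in $t$ and jumps by the nullity. By Lemma 4.1, $\nu(\omega t,S)$ does the same. Hence $D=\operatorname{ind}\mathfrak G_t-\nu(\omega t,S)$ does not depend on $t$.

3\. We vary the $\mathfrak b_j$. For given $\mathfrak b_j$, choose $t$ so that $\mathfrak G_t$ is nondegenerate. Both terms of $D$ are then unchanged by small changes of the $\mathfrak b_j$. So $D$ is constant along paths of admissible forms of range $R$.

By (3.4), such a path leads from $\mathfrak b_j$ along a segment to some $\mathfrak b_{A_\beta,2\kappa R}$. Moving $\beta$ to $\pi$, we continue it to $\mathfrak b_I(u)=\mathfrak q_I(w)$.

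4\. At this endpoint, $a$ and the $w_j$ decouple, and $\mathfrak q_I$ is positive on $\mathcal W$. The index is therefore the number of pairs $(\Gamma,n)$, with $\Gamma$ a boundary component and $n\in\mathbb Z$, such that $2\pi|n|/|\Gamma|<\omega t$.

Also $S_j=\Sigma_\pi$. The corresponding Dirac eigenvalues are the numbers $2\pi n/|\Gamma|$, each taken twice. By Lemma 4.2, $\nu(\omega t,S)$ equals the same count. Hence $D=0$. ∎

## 5. Bracketing and the proof of Theorem 1.3

It remains to compare $N(\sigma)$ with the indices of Lemma 4.3. Fix $k$ and $0<\epsilon<\frac14$. For large $\sigma$ put $h=1/\sigma$ and
$$m=\frac\pi{\alpha_+}-\epsilon,\qquad R_1=\sigma^{1-\epsilon},\qquad\eta=R_1^{-2m}+h^{k+1}+M^2h^2 .$$
All constants are uniform in $M\in[0,M_0]$.

**Outline.** We split off the surface wave along the whole boundary, and cut off only the remainder. A logarithmic cutoff makes the resulting errors small in norm. Lemma 3.3 then makes their effect on the scattering matrices $O(\eta)$.

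### 5.1. The two comparison forms

**Proposition 5.1.** *For large $\sigma$ there are admissible pairs $(\mathfrak b_j^\pm,\omega_\pm)$ of range $R_1$ such that the associated forms satisfy $\operatorname{ind}\mathfrak G^+_\sigma\le N(\sigma)\le\operatorname{ind}\mathfrak G^-_\sigma$, and*
$$\big|\sigma\omega_\pm-\sqrt{\sigma^2-M^2}\big|\le C\eta,\qquad\|S(\mathfrak b_j^\pm,\omega_\pm)-S_j^k(\sigma)\|\le C\eta .$$

*Proof.* 0\. By the min–max principle, $N(\sigma)=\operatorname{ind}Q$, where
$$Q(u)=\int_{\sigma\mathcal P}\big(|\nabla u|^2+h^2M^2|u|^2\big)-\int_{\sigma\partial\mathcal P}|u|^2,\qquad u\in H^1(\sigma\mathcal P).$$
We use the coordinates of Lemma 2.1 dilated by $\sigma$, so $A$ and $V$ are evaluated at $hz$. Put
$$Y=\sigma^{1/2},\qquad R_2=\sigma^{1-\epsilon/2},\qquad\tau=1/\log\sigma .$$
At the $j$-th vertex, abbreviate $\mathfrak q_j=\mathfrak q_{A_\sigma^k}$ and $\mathfrak c_j=\mathfrak c_{A^k_\sigma,Y}$, and define
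$$\|a\|_j^2=\int_{|x|<R_1}e^{-2\kappa|x|}(|a|^2+|a'|^2),$$
$$\mathfrak e_j(a,w)=\eta\|a\|_j^2+\int_{\mathbb H}\min\{\tau,\eta\langle\rho\rangle^{2m}\}\big(|\nabla w|^2+\langle\rho\rangle^{-2}|w|^2\big).$$
The minimum is at least $\eta$ everywhere, and it equals $\tau$ for $\rho\ge R_1$. For $\rho\le2R_2$ it is at least a constant times $(h\rho)^{k+1}+M^2h^2\langle\rho\rangle^2$. To see this, use $(h\langle\rho\rangle)^p\le(h^p+h^{2m})\langle\rho\rangle^{2m}$ for $p=k+1$ and $p=2$.

Let $\mathcal W_Y$ be defined like $\mathcal W$, but with the constraint $\int_0^Yw\phi\,dy=0$. Let $\mathcal W_{\mathcal P}\subset H^1(\sigma\mathcal P)$ be defined by the same constraint. On both spaces,
$$(1-e^{-Y})\,w(x,0)=-\int_0^Yw_y\,(e^{-y}-e^{-Y})\,dy,\quad\text{so}\quad|w(x,0)|^2\le\tfrac23\int_0^Y|w_y|^2dy. \tag{5.1}$$
Hence the Hardy inequality in (3.1) holds on $\mathcal W_Y$, and in the collar on $\mathcal W_{\mathcal P}$, uniformly in $\sigma$.

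1\. We separate the surface wave. Let $\tilde\phi=\max(\phi-\phi(Y),0)$. Every $u\in H^1(\sigma\mathcal P)$ is uniquely $a\tilde\phi+w$ with $a\in H^1(\sigma\partial\mathcal P)$ and $w\in\mathcal W_{\mathcal P}$. We claim that
$$Q(u)=\int\big(|a'|^2-(1-h^2M^2)|a|^2\big)+Q(w)+\sum_j\mathfrak c_j(a,w)+\mathcal R, \tag{5.2}$$
$$|\mathcal R|\le Ch\eta\|a\|_{H^1}^2+C\eta\Big(\sum_j\|a\|_j^2+\|\nabla w\|^2\Big).$$

Every term containing $a$ is an integral over $\{y<Y\}$ or over the boundary. If $A=I$ and $V=1$ in that layer, the computation giving (3.2) produces the first two terms of (5.2), with an error $O(e^{-Y/2})(\|a\|^2_{H^1}+\|\nabla w\|^2)$. The remaining terms are handled by Lemma 2.1.

- Off the cones, $A-I=O(h^{k+2})$ and $h^2M^2(V-1)=O(M^2h^3y)$. Since $\phi$ absorbs powers of $y$, these contribute $O(h\eta)(\|a\|_{H^1}^2+\|\nabla w\|^2)$.
- In the $j$-th cone, $A^k_\sigma-I$ gives $\mathfrak c_j$, up to an exponentially small error. The other coefficients are $A-A_\sigma^k=O((h\rho)^{k+1})$ and $h^2M^2(V-1)=O(M^2h^2)$. By (3.3), they contribute $O(\eta)(\|a\|_j^2+\|\nabla w\|^2)$.

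This proves the claim.

2\. We localize the remainder. At the $j$-th vertex let $r=\max(|x|,y)$ and $\chi_j=\cos\Theta(r)$. Here $\Theta=0$ for $r\le R_1$, $\Theta=\pi/2$ for $r\ge R_2$, and $\Theta$ is linear in $\log r$ in between. Put $\chi_0=(1-\sum_{j\ge1}\chi_j^2)^{1/2}$.

The gradients of these functions are $O(\tau/r)$. The functions do not depend on $y$ for $y<Y$, so multiplication by them preserves the constraint. Also $\mathfrak c_j(a,\chi_jw)=\mathfrak c_j(a,w)$.

On $\operatorname{supp}\chi_0\cap\{y<Y\}$ we have $A=I+o(1)$. So (5.1) gives $Q(\chi_0w)\ge\frac14\|\nabla(\chi_0w)\|^2$. The usual localization identity for $\sum\chi_j^2=1$ gives
$$Q(w)\ge\sum_{j\ge0}Q(\chi_jw)-C\tau^2\sum_{j\ge1}\int_{R_1<r<R_2}\frac{|\chi_jw|^2+|\chi_0w|^2}{r^2}.$$
By Hardy's inequality, the error terms containing $\chi_0w$ are absorbed by $Q(\chi_0w)$.

For $v\in\mathcal W_Y$ supported in $r\le R_2$, Lemma 2.1(b) and Step 0 give
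$$|Q(v)-\mathfrak q_j(v)|\le C\mathfrak e_j(0,v). \tag{5.3}$$
Therefore, for $w\in\mathcal W_{\mathcal P}$,
$$Q(w)\ge\sum_{j\ge1}\big(\mathfrak q_j(\chi_jw)-C\mathfrak e_j(0,\chi_jw)\big)+\tfrac18\|\nabla(\chi_0w)\|^2. \tag{5.4}$$

Conversely, take $w_j\in\mathcal W_Y$ and put $w=\sum_{j\ge1}\chi_jw_j\in\mathcal W_{\mathcal P}$. The summands have disjoint supports. By (5.1), $\mathfrak q_j(\sin\Theta\cdot w_j)\ge0$. So the localization identity on $\mathbb H$ gives
$$\mathfrak q_j(\chi_jw_j)\le\mathfrak q_j(w_j)+C\tau^2\int_{r>R_1}\frac{|w_j|^2}{r^2}.$$
Combining this with (5.3) and $\mathfrak e_j(0,\chi_jw_j)\le C\mathfrak e_j(0,w_j)$, we get
$$Q(w)\le\sum_{j\ge1}\big(\mathfrak q_j(w_j)+C\mathfrak e_j(0,w_j)\big). \tag{5.5}$$

3\. We define the comparison forms. The map $w\mapsto w-(\int_0^\infty w\phi\,dy)\phi$ is an isomorphism $\mathcal W_Y\to\mathcal W$. It moves $w$ by $O(e^{-Y/2})\|\nabla w\|$ in $H^1(\mathbb H)$. So it changes $\mathfrak q_j+\mathfrak c_j$ and $\mathfrak e_j$ by $o(1)\mathfrak e_j$, and we use it to identify the two spaces. For a large constant $C$, set
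$$\mathfrak b_j^\pm=\frac{\mathfrak b_{A_\sigma^k,Y}\pm C\mathfrak e_j}{1\pm Ch\eta},\qquad\omega_\pm^2=\frac{1-h^2M^2\mp Ch\eta}{1\pm Ch\eta}.$$
By (5.2), (5.4) and $\|\nabla w\|^2\le\sum_{j\ge0}\|\nabla(\chi_jw)\|^2$,
$$(1-Ch\eta)\,\mathfrak G_\sigma^-\big(a,(\chi_jw)_j\big)\le Q(a\tilde\phi+w).$$
By (5.2) and (5.5),
$$Q\Big(a\tilde\phi+\sum\chi_jw_j\Big)\le(1+Ch\eta)\,\mathfrak G_\sigma^+\big(a,(w_j)_j\big).$$
A linear map that does not increase a form is injective on negative subspaces and keeps them negative. The inequalities between the indices follow.

4\. The estimate for $\sigma\omega_\pm$ is immediate, and $\omega_\pm=1+O(\eta)$. By (3.4), $\mathfrak b_j^\pm$ is within $O(\eta)$ of $\mathfrak b_{A_\sigma^k}\pm C\mathfrak e_j$ in norm. Since $\|\mathfrak e_j\|\le C\tau$, the pairs are admissible for large $\sigma$.

Lemma 3.3 gives $\mathfrak e_j(U_c)\le C\eta$ for the solutions of $(\mathfrak b_{A_\sigma^k},1)$ with $|c|=1$. Lemma 3.2 and the Lipschitz dependence of $S$ on $(\mathfrak b,\omega)$ now finish the proof. ∎

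### 5.2. Proof of Theorem 1.3

Items (i) and (ii) were proved in §3.4. By Lemma 4.2, $\mathscr D^k$ is a Steklov Dirac operator. For $k=0$ it is the basic operator, by (i).

Let $\sigma$ be large and $\lambda=\sqrt{\sigma^2-M^2}$. Write $S^\pm=\bigoplus S(\mathfrak b_j^\pm,\omega_\pm)$. Proposition 5.1 and Lemma 4.3 give
$$\nu(\sigma\omega_+,S^+)\le N(\sigma)\le\nu(\sigma\omega_-,S^-).$$
By (3.10) and $|\sigma-\lambda|\le M^2h$, we have $\|S^\pm-\Sigma^k(\lambda')\|\le C\eta+Ch|\lambda'-\lambda|$ whenever $|\lambda'-\lambda|\le1$. For a large constant $C_1$, (4.2) and Lemma 4.2 therefore yield
$$\#\{n\ge0:\lambda_n(\mathscr D^k)<\lambda-C_1\eta\}\le N(\sigma)\le\#\{n\ge0:\lambda_n(\mathscr D^k)<\lambda+C_1\eta\}. \tag{5.6}$$

We have $N(\sigma_n)\le n$, while $N(\sigma)\ge n+1$ for $\sigma>\sigma_n$. Apply (5.6) at $\sigma=\sigma_n$ and as $\sigma\downarrow\sigma_n$. For $\sigma_n$ above a fixed threshold, this gives
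$$\Big|\lambda_n(\mathscr D^k)-\sqrt{\sigma_n^2-M^2}\Big|\le C_1\eta\big|_{\sigma=\sigma_n}.$$
The map $\lambda\mapsto\sqrt{\lambda^2+M^2}$ is $1$-Lipschitz, and $R_1^{-2m}=\sigma^{-2\pi/\alpha_++O(\epsilon)}$. After renaming $\epsilon$, we obtain (1.3) above the threshold. Below it, (5.6) bounds $n$ uniformly in $M$, so (1.3) holds after increasing $C$.

Finally, take $k=0$ and $\epsilon<2\pi/\alpha_+-1$ in (1.3). Since $\sqrt{\lambda^2+M^2}-\lambda\le C\langle\lambda\rangle^{-1}$ for $\lambda\ge0$, this gives (1.2). ∎

## Appendix A. The scattering matrix of a straight wedge

The phases found here are classical; see [Pe, LPPS] and, for all angles, [GMW]. We include a short derivation.

**Lemma A.1.** *For $\beta$ as in §2.1, $S(\mathfrak b_{A_\beta},1)=\Sigma_\beta$.*

*Proof.* Put $b=\beta/2$ and $\mu=\pi/\beta>\frac12$. We use polar coordinates $(\rho,t)$, $|t|<b$, on the wedge.

1\. We solve a difference equation. For $0<\operatorname{Re}s<\mu+1$ and $\zeta=s-\frac{\mu+1}2$, let
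$$g(s)=\int_0^\infty\frac{\cosh\zeta\xi-1}{2\xi\sinh(\xi/2)\cosh(\mu\xi/2)}\,d\xi .$$
For $0<\operatorname{Re}s<\mu$, a standard integral gives
$$g(s+1)-g(s)=\int_0^\infty\frac{\sinh((s-\mu/2)\xi)}{\xi\cosh(\mu\xi/2)}\,d\xi=\log\tan bs .$$
Hence $e^{g(s)}=e^{g(s+1)}\cot bs$ continues $e^g$ to $\operatorname{Re}s\ge-\frac12$. The continuation has no zeros, and its only pole is a simple one at $0$.

Next,
$$2g'(s)=\operatorname{p.v.}\int_{\mathbb R}\frac{e^{\zeta\xi}\,d\xi}{2\sinh(\xi/2)\cosh(\mu\xi/2)}.$$
Moving the contour slightly upward gives $2g'(s)=\pi i+O(e^{-c\operatorname{Im}s})$ as $\operatorname{Im}s\to+\infty$. So $g=\frac{i\pi}2\zeta+g_0+O(e^{-c\operatorname{Im}s})$. The constant $g_0$ is real, because $g$ is real for imaginary $\zeta$.

Define
$$G_{\rm e}=2e^{g-g_0}\sin\pi s,\qquad G_{\rm o}=e^{g_0-g}.$$
These functions are holomorphic for $-\frac12\le\operatorname{Re}s<\mu+1$ and real on the real axis. We have $G_{\rm o}(0)=0$ and
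$$G_{\rm e}(s+1)=-\tan(bs)\,G_{\rm e}(s),\qquad G_{\rm o}(s+1)=\cot(bs)\,G_{\rm o}(s). \tag{A.1}$$
As $\operatorname{Im}s\to\pm\infty$, locally uniformly in $\operatorname{Re}s$,
$$G=e^{\mp i(\pi s/2-\varphi)}\big(1+O(e^{-c|\operatorname{Im}s|})\big),\qquad\varphi_{\rm e}=\tfrac\pi4(1-\mu),\quad\varphi_{\rm o}=\tfrac\pi4(1+\mu). \tag{A.2}$$

2\. We construct an even and an odd solution. Let
$$u_{\rm e}=\frac1{2\pi i}\int_{\operatorname{Re}s=1/4}\Gamma(s)G_{\rm e}(s)\frac{\cos st}{\cos sb}\,\rho^{-s}ds .$$
Define $u_{\rm o}$ in the same way, with $G_{\rm o}$ and $\sin st/\sin sb$. By Stirling's formula, $\Gamma G$ grows at most polynomially on vertical lines. So both functions are harmonic for $|t|<b$.

By (A.1), applying $\rho^{-1}\partial_t$ at $t=b$ turns the integrand into $\Gamma(s+1)G(s+1)\rho^{-s-1}$. Shifting the contour back by $1$ gives $\partial_\nu u=u$ on that side. The limit $t\to b$ and the shift are justified by pairing with a test function in $C_c^\infty(0,\infty)$, whose Mellin transform decays rapidly. The other side follows by parity.

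3\. We find the asymptotics. Near $t=b$ put $\theta=b-t$ and $|x|+iy=\rho e^{i\theta}$. The wave $2e^{-y}\cos(|x|-\varphi)$ has Mellin transform
$$2\Gamma(s)\cos\big(s(\tfrac\pi2-\theta)-\varphi\big).$$
By (A.2), this differs from the transform of $u$ by $O(e^{-c|\operatorname{Im}s|})$, uniformly for $0\le\theta\le\theta_0$.

Subtract from $u$ this wave multiplied by $\psi(2\theta/\theta_0)$, together with its even or odd reflection in $t=0$, and call the result $v$. The transform of $v$ and its $t$-derivatives decay exponentially on vertical lines. The transform is holomorphic for $-\frac12<\operatorname{Re}s<\mu$, apart from a simple pole at $0$. Shifting the contour shows the following.

- The function $v$ is smooth up to the sides.
- For every $0<m<\mu$, we have $|v|+\rho|\nabla v|=O(\rho^{-m})$ at infinity.
- Near the tip, $u=G(0)+O(\rho^{1/4})$ and $\nabla u=O(\rho^{-3/4})$.

4\. Transfer $u$ to $\mathbb H$ by $P_\beta$. Taking $m>\frac12$ in Step 3 shows that $u\in\mathcal X$. Modulo $H^1$, its component $a$ equals $\sqrt2\cos(|x|-\varphi)$ on each half-line, with opposite signs in the odd case.

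Integration by parts gives $\mathfrak q_{A_\beta}(u,f)=0$ for compactly supported $f\in H^1(\mathbb H)$. The same then holds for every $f\in\mathcal X_0$ with bounded support in $x$, since such $f$ lie in $H^1(\mathbb H)$. The elements of $\mathcal W$ with bounded support in $x$ are dense: project $\psi(\rho/n)w$ onto $\mathcal W$ and use (3.1). So $u$ is a solution for $(\mathfrak b_{A_\beta},1)$.

Reading off the amplitudes, we find that $S$ acts on $(1,1)^T$ by $e^{-2i\varphi_{\rm e}}=-ie^{i\pi^2/2\beta}$, and on $(1,-1)^T$ by $e^{-2i\varphi_{\rm o}}=-ie^{-i\pi^2/2\beta}$. Thus $S=\Sigma_\beta$. ∎
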